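\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\roman*)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\zz}{\mathbf z}

\begin{document}

\title{Factors in biased Maker--Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every graph $F$ that contains a cycle, we find the exponent of the threshold bias of the Maker--Breaker $F$-factor game on $K_n$: there is an explicit rational number $\beta_F$ such that this bias lies between $cn^{\beta_F}$ and $n^{\beta_F}(\log n)^{O(1)}$. When $F$ is itself a cycle, we determine the bias up to a constant factor. In particular, it is $\Theta(\sqrt n)$ for the triangle, the one clique left open by the work of Liebenau and Nenadov [J.\ Combin.\ Theory Ser.~B 152 (2022), 221--247]. The main tool is an absorbing lemma that applies to very sparse hypergraphs.
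\end{abstract}

\maketitle

\section{Introduction}

\subsection{Biased games}
In the \emph{$(1:b)$ Maker--Breaker game} on $K_n$, each round consists of Maker claiming one free edge and Breaker then claiming $b$ free edges. Maker wins if her final graph has a prescribed increasing property. The least $b$ for which Breaker has a winning strategy is the \emph{threshold bias} of that property.

These games go back to Chv\'atal and Erd\H os~\cite{CE}, who showed that the threshold bias for building a triangle is $\Theta(\sqrt n)$. Write $v_F$ and $e_F$ for the numbers of vertices and edges of a graph $F$. Bednarska and \L uczak~\cite{BL} proved that, if $F$ contains a cycle, then the threshold bias for building one copy of $F$ is $\Theta(n^{1/m_2(F)})$, where
\[
 m_2(F):=\max\left\{\frac{e_J-1}{v_J-2}:\ J\subseteq F,\ v_J\ge3\right\}.
\]
Among spanning structures, Hamilton cycles and perfect matchings have threshold bias $(1+o(1))n/\log n$, by a theorem of Krivelevich~\cite{Kr}.

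\subsection{Factor games}
An \emph{$F$-factor} is a collection of vertex-disjoint copies of $F$ covering every vertex. For $n$ divisible by $v_F$, let $b_F(n)$ be the threshold bias for building an $F$-factor. Finding $b_F(n)$ is the game counterpart of the problem studied for random graphs by Johansson, Kahn and Vu~\cite{JKV}. A forest factor can be assembled from perfect matchings between fixed vertex classes, so we only consider graphs $F$ that contain a cycle.

Allen, B\"ottcher, Kohayakawa, Naves and Person~\cite{ABKNP} showed that Maker can build any spanning graph of maximum degree $\Delta$ when $b\le c(n/\log n)^{1/\Delta}$. They also showed that this is tight up to the logarithm for $K_3$-factors and $K_4$-factors. All cliques on at least four vertices were later treated by Liebenau and Nenadov.

\begin{theorem}[Liebenau and Nenadov~\cite{LN}]\label{thm:LN}
For every $r\ge4$ we have $b_{K_r}(n)=\Theta(n^{2/(r+2)})$.
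\end{theorem}

For the triangle, the results above give $c\sqrt{n/\log n}\le b_{K_3}(n)\le C\sqrt n$. As far as we know, this gap has remained open, and the exponent of $b_F(n)$ has not been determined for general $F$. We close the gap for the triangle and obtain the order of magnitude for every cycle.

\begin{theorem}\label{thm:cycles}
For every $\ell\ge3$ we have $b_{C_\ell}(n)=\Theta(n^{1-1/\lceil\ell/2\rceil})$. In particular, $b_{K_3}(n)=\Theta(\sqrt n)$.
\end{theorem}

\subsection{Arbitrary graphs $F$}
Maker's side of Theorem~\ref{thm:cycles} is a special case of a general result, which involves the following parameter. For $x\in V(F)$, an \emph{$x$-subgraph} is a subgraph of $F$ that contains $x$, possibly as an isolated vertex. Put
\begin{equation}\label{eq:beta}
 \beta(F,x):=\min_{(J,e,f)}\ \max_{J'}\ \frac{v_J-v_{J'}}{e_J-e_{J'}}
 \qquad\text{and}\qquad
 \beta_F:=\max_{x\in V(F)}\beta(F,x).
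\end{equation}
Here $J$ ranges over the $x$-subgraphs with no isolated vertex other than $x$, and $e,f$ are distinct edges of $J$. The graph $J'$ ranges over the $x$-subgraphs $J'\subsetneq J$ that contain at least one of $e$ and $f$.

\begin{theorem}[Main result]\label{main}
For every graph $F$ containing a cycle there are $c,C>0$ such that the following hold for all large $n$ divisible by $v_F$.
\begin{enumerate}
\item If $b\le cn^{\beta_F}$, then Maker can build an $F$-factor in the $(1:b)$ game on $K_n$.
\item If $b\ge Cn^{\beta_F}(\log n)^{v_F-1}$, then Breaker can keep any prescribed vertex out of all copies of $F$ in Maker's graph.
\end{enumerate}
\end{theorem}

Thus $b_F(n)=n^{\beta_F+o(1)}$. Up to a polylogarithmic factor in the bias, building a factor is no harder than covering one given vertex. We note two more consequences.
\begin{itemize}
\item If $F$ has maximum degree $\Delta$, then $b_F(n)=\Omega(n^{2/(\Delta+3)})$ (see Proposition~\ref{prop:values}). For factors with $\Delta\ge4$ this improves the exponent $1/\Delta$ of~\cite{ABKNP}, and by Theorem~\ref{thm:LN} it is the best possible bound in terms of $\Delta$.
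\item If $\beta_F=1/m_2(F)$, then $b_F(n)=\Theta(n^{1/m_2(F)})$, the upper bound coming from~\cite{BL}.
\end{itemize}

\subsection{Proof ideas and organisation}
Our starting point is the work of Chang, Han, Kohayakawa, Morris and Mota~\cite{CHKMM} on factors in randomly perturbed hypergraphs. They separate two tasks. A local condition lets each individual vertex be covered. Random edges, which on their own may miss some vertices, supply the rest of an absorbing structure in the sense of~\cite{RRS}. The leftover vertices are then covered with the help of a flexible part of that structure.

We use the same division of labour. In~\cite{CHKMM} the flexible part comes from Montgomery's template~\cite{Mo}, as in~\cite{NP}, and this requires linearly many disjoint absorbers at each vertex. Maker's graph is too sparse for that. We obtain flexibility from the pigeonhole principle instead: there are only $2^n$ vertex sets, so many different tilings must cover the same sets. Apart from a covering condition, our absorbing lemma only asks that the copies of $F$ meet each member of a small family of dense sets fixed in advance. We count these sets by short records, as in the container method~\cite{BMS,ST}, which has recently been applied to spanning subgraphs of random graphs in~\cite{CMMR}.

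Maker generates a random graph as she plays, following Ferber, Krivelevich and Naves~\cite{FKN} and~\cite{ABKNP}. She chooses the order of exposure so that at no vertex can Breaker spoil many copies of $F$.

Section~\ref{sec:prelim} contains tools and counting estimates. Breaker's strategies are in Section~\ref{sec:breaker} and the absorbing lemma is in Section~\ref{sec:abs}. Section~\ref{sec:main} gives Maker's strategy, and Section~\ref{sec:remarks} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $F$ is a fixed graph containing a cycle, $n$ is large and divisible by $v_F$, and logarithms are natural. We write
\[
 s:=v_F,\qquad \beta:=\beta_F,\qquad p:=n^{-\beta},\qquad V:=V(K_n),
\]
and $\Gamma$ denotes the random graph $G(n,p)$ on $V$. For any graph $J$ let $\phi(J):=v_J-1-\beta e_J$, so that $n^{\phi(J)}=n^{v_J-1}p^{e_J}$ and
\begin{equation}\label{eq:mod}
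 \phi(J\cup J')+\phi(J\cap J')=\phi(J)+\phi(J').
\end{equation}
An event holds \emph{a.a.s.}\ if its probability tends to $1$. We use three standard inequalities.

\begin{lemma}[Janson; see {\cite[Theorem~2.14]{JLR}}]\label{lem:janson}
Let $X=\sum_iI_i$, where $I_i$ indicates that a binomial random graph contains a given non-empty edge set $E_i$. Let $\bar\Delta=\sum\EE[I_iI_j]$, summed over all ordered pairs $(i,j)$ with $E_i\cap E_j\ne\emptyset$, including $i=j$. Then $\PP[X\le\EE X-t]\le\exp(-t^2/(2\bar\Delta))$ for $0\le t\le\EE X$.
\end{lemma}

\begin{lemma}[Kim and Vu~\cite{KV}]\label{lem:KV}
Let $X$ be a multilinear polynomial of bounded degree, with non-negative coefficients, in the edge indicators of $\Gamma$. Let $E'$ be the largest expectation of a partial derivative of $X$ of order at least one. With probability $1-n^{-\omega(1)}$ we have
\[
 |X-\EE X|\le(\log n)^{O(1)}\sqrt{E'\max\{\EE X,E'\}},
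\]
and hence $X\le2\EE X+(\log n)^{O(1)}E'$.
\end{lemma}

\begin{lemma}[Burkholder~\cite{Bu}]\label{lem:burk}
For every $1<q<\infty$ there is $C_q$ such that, for every finite martingale difference sequence $(d_i)$ and every predictable sequence $(a_i)$ with $|a_i|\le1$, we have $\|\sum_ia_id_i\|_q\le C_q\|\sum_id_i\|_q$.
\end{lemma}

We next estimate $\beta_F$ in the cases mentioned in the introduction.

\begin{proposition}\label{prop:values}
If $F$ has maximum degree $\Delta$, then $\beta_F\ge2/(\Delta+3)$. Moreover, $\beta_{C_\ell}\ge1-1/\lceil\ell/2\rceil$.
\end{proposition}

\begin{proof}
Fix $x$ and $(J,e,f)$ as in~\eqref{eq:beta}. As $e\ne f$, we may assume that $\{x\}\cup e\ne V(J)$. Let $J'=J[\{x\}\cup e]$ and $j=v_J-v_{J'}$. At most $3j$ edges join $J'$ to the other $j$ vertices of $J$. Hence $e_J-e_{J'}\le(\Delta j+3j)/2$, which gives the first bound.

Now let $F=C_\ell$. If $J$ is a forest, deleting a leaf other than $x$ gives a graph $J'$ with ratio $1$. If $J=C_\ell$, then $e$ or $f$ lies on a path $J'$ with $\lfloor\ell/2\rfloor$ edges that starts at $x$. This $J'$ has ratio $1-1/\lceil\ell/2\rceil$.
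\end{proof}

Except in Section~\ref{sec:breaker}, we fix a vertex $x$ with $\beta(F,x)=\beta$. For $e\in E(F)$, let $\phi_e$ be the minimum of $\phi$ over the $x$-subgraphs containing $e$. By~\eqref{eq:mod} the minimisers are closed under intersection. Let $J_e$ be the smallest one. Below, $J_e-e$ is obtained by deleting the edge $e$ and keeping its ends.

\begin{lemma}\label{lem:structure}
The following hold.
\begin{enumerate}
\item If $f$ is an edge of $J_e-e$, then $\phi_f\le\phi_e$ and $J_f\subseteq J_e-e$.
\item Every $L\subseteq F$ with at least one edge satisfies $\phi(L)\ge1-\beta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the inequality $\phi_f\le\phi_e$ is immediate. Since $\phi(J_e\cup J_f)\ge\phi(J_e)$, we have $\phi(J_e\cap J_f)\le\phi(J_f)$, and so $J_f\subseteq J_e$. Suppose that $e\in E(J_f)$. By symmetry $J_e=J_f=:J$, and every $x$-subgraph $J'\subsetneq J$ containing $e$ or $f$ has $\phi(J')>\phi(J)$. Thus $J$ has no isolated vertex other than $x$, and all ratios in~\eqref{eq:beta} for $(J,e,f)$ are less than $\beta$. This is a contradiction.

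For (ii), suppose that $L$ is minimal among the subgraphs that have an edge and satisfy $\phi(L)<1-\beta$. Then $e_L\ge2$. If $e\in E(L)$ and $L\not\subseteq J_e$, then $\phi(L\cap J_e)>\phi(L)$. By~\eqref{eq:mod} this gives $\phi(L\cup J_e)<\phi(J_e)$, which is impossible. So $L\subseteq J_e$ for every $e\in E(L)$, contradicting (i). Applying the bound $\phi(L)\ge1-\beta$ to a cycle shows that $\beta<1$.
\end{proof}

Fix $0<\gamma\le1-\beta$ such that $\phi(A)\ge\phi_e+\gamma$ for every $e$ and every $x$-subgraph $A\subsetneq J_e$ containing $e$. By Lemma~\ref{lem:structure}(ii), every $x$-subgraph with at least two vertices has $\phi\ge\gamma$. The same lemma shows that, for each embedding $\psi$ of $F$ in $K_n$,
\begin{equation}\label{eq:overlap}
 \sum_{\psi'}p^{|E(\psi'(F))\setminus E(\psi(F))|}=O\left(\frac{n^sp^{e_F}}{n^2p}\right),
\end{equation}
where $\psi'$ ranges over the embeddings that share an edge with $\psi$. Indeed, those meeting $\psi(F)$ in a given subgraph $L$ contribute $O(n^{s-v_L}p^{e_F-e_L})$.

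Fix disjoint sets $W_u\subseteq V$ of size $\lfloor n/(2s)\rfloor$ for $u\in V(F)\setminus\{x\}$. Let $V_0$ be the rest of $V$, so $|V_0|\ge n/2$. For $v\in V$ and an $x$-subgraph $J$, a \emph{$v$-copy} of $J$ is a map $\psi$ on $V(J)$ with $\psi(x)=v$ and $\psi(u)\in W_u\setminus\{v\}$ for $u\ne x$. We call $v$ its \emph{root}. The copy is \emph{in} a graph $G$ if it maps all edges of $J$ to edges of $G$. Put
\[
 \mu:=\lfloor n/(2s)\rfloor^{s-1}p^{e_F}=\Theta(n^{\phi(F)}).
\]

Once $v$ is given, a pair $g\subseteq V$ can be the image of at most one edge $e$ of $F$ under $v$-copies. We call this $e$ the \emph{type} of $g$. A pair $g$ of type $e$ is \emph{$v$-useful} if $g=\psi(e)$ for some $v$-copy $\psi$ of $J_e-e$ in $\Gamma$. This event is increasing and does not depend on whether $g\in\Gamma$. Define
\[
 y_v(g):=\begin{cases}n^{-\phi_e}&\text{if $g$ has type $e$, is $v$-useful and belongs to $\Gamma$},\\0&\text{otherwise.}\end{cases}
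\]
We add one more index $*$, with $y_*(g):=1/(pn^2)$ if $g\in\Gamma$ and $y_*(g):=0$ otherwise. For $v\in V^*:=V\cup\{*\}$ let $Y_v:=\sum_gy_v(g)$. Note that $y_v(g)\le n^{-\gamma}$ and $\EE Y_v\le e_F$.

\begin{lemma}\label{lem:counts}
With probability $1-n^{-\omega(1)}$, the following hold for all $v\in V$.
\begin{enumerate}
\item There are $(1+o(1))\mu$ $v$-copies of $F$ in $\Gamma$.
\item For each $e\in E(F)$, there are $O(\mu^2n^{-\phi_e})$ ordered pairs of these copies that agree on $e$.
\item Each vertex other than $v$ lies in $O(\mu n^{-\gamma/2})$ of these copies.
\end{enumerate}
Moreover, $\|Y_v-\EE Y_v\|_q=O(n^{-\gamma/3})$ for all $v\in V^*$ and every fixed $q\ge1$.
\end{lemma}

\begin{proof}
All estimates below hold with probability $1-n^{-\omega(1)}$. Let $J$ be an $x$-subgraph and let $X_J$ count its $v$-copies in $\Gamma$. In Lemma~\ref{lem:KV} we have $E'=O(n^{\phi(J)-\gamma})$, so
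\begin{equation}\label{eq:single}
 |X_J-\EE X_J|\le n^{\phi(J)-\gamma/3}.
\end{equation}
This gives (i).

Let $A$ be an induced $x$-subgraph of $J$, and let $\phi^*(A):=\min\{\phi(A'):A\subseteq A'\subseteq F\}$. Let $X_{J,A}$ count the ordered pairs of $v$-copies of $J$ in $\Gamma$ that agree exactly on $V(A)$. Such a pair embeds the graph $L$ formed by gluing two copies of $J$ along $A$, and $\phi(L)=2\phi(J)-\phi(A)$. Let $L'\subseteq L$ contain $x$ and an edge. Let $L_1,L_2\subseteq J$ be its traces on the two copies, labelled so that $L_2$ has an edge. Then
\[
 \phi(A)+\phi(L')=\phi(A\cup L_1)+\phi(L_2)\ge\phi^*(A)+\gamma .
\]
As $E'=O(\max_{L'}n^{\phi(L)-\phi(L')})$, Lemma~\ref{lem:KV} yields
\begin{equation}\label{eq:double}
 X_{J,A}\le2n^{2\phi(J)-\phi(A)}+n^{2\phi(J)-\phi^*(A)-\gamma/2}.
\end{equation}
Take $J=F$. Summing over the $A$ that contain $e$ gives (ii). Summing over the $A$ with at least two vertices shows that $O(\mu^2n^{-\gamma})$ pairs share a vertex other than $v$, which gives (iii).

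Finally take $J=J_e$. The number of $v$-useful edges of $\Gamma$ of type $e$ differs from $X_J$ by at most the sum of $X_{J,A}$ over the proper $A$ containing $e$. By~\eqref{eq:double} and the choice of $\gamma$, this sum is $O(n^{\phi_e-\gamma/2})$. With~\eqref{eq:single}, it follows that $Y_v$ is within $O(n^{-\gamma/3})$ of a deterministic value. Chernoff's inequality gives the same for $Y_*$. Since $0\le Y_v\le n^2$ always holds, the moment bound follows.
\end{proof}

\section{Optimality of the exponent}\label{sec:breaker}

As in~\cite{ABKNP,LN}, Breaker defends a single vertex. He splits his bias among boundedly many tasks, none of which is harmed by additional edges of his own.

\subsection{General graphs}
We need versions of the criterion of Erd\H os and Selfridge~\cite{ES} and Beck~\cite{Be}, and of the box game of~\cite{CE}. We include the short proofs.

\begin{lemma}\label{lem:beck}
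Let $\cW$ be a multiset of edge sets. Using $\lceil1/p\rceil$ edges per round, Breaker can ensure that Maker completely owns at most $p^{-1}\sum_{W\in\cW}p^{|W|}$ members of $\cW$.
\end{lemma}

\begin{proof}
Give $W$ weight $0$ if it contains an edge of Breaker, and otherwise weight $p^j$, where $j$ is its number of free edges. The weight of a free edge is the total weight of the sets containing it. Breaker repeatedly claims a heaviest free edge. Maker's next move adds at most $1/p$ times the weight of her edge to the total weight of $\cW$, and Breaker has just removed at least this much. Her first move multiplies the total by at most $1/p$.
\end{proof}

\begin{lemma}\label{lem:box}
Consider boxes with non-negative loads, initially zero. In each of at most $N$ rounds, the loads increase by at most $a$ in total, and then the $k$ heaviest boxes are removed. Loads may also decrease at any time. Then, after each round, every remaining box has load at most $(a/k)(1+\log N)$.
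\end{lemma}

\begin{proof}
Suppose that a box of load $\ell$ remains after round $t$. Let $S_i$ consist of this box and the $ik$ boxes removed in rounds $t-i+1,\dots,t$. Let $\ell_i$ be the average load of $S_i$ just before the removal in round $t-i+1$. One round earlier, this average was at least $\ell_i-a/(ik)$, and the boxes removed then were at least as heavy as those in $S_i$. Hence $\ell_{i+1}\ge\ell_i-a/(ik)$. Since $\ell_1\ge\ell$ and $\ell_t\le a/(tk)$, we get $\ell\le(a/k)\sum_{i\le t}1/i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $v$ be the prescribed vertex. Breaker treats each $x\in V(F)$ separately. Fix $x$, and let $(J,e,f)$ attain the minimum in~\eqref{eq:beta}. As $\beta(F,x)\le\beta$,
\begin{equation}\label{eq:critical}
 \phi(J')\ge\phi(J)\quad\text{for every $x$-subgraph $J'\subseteq J$ containing $e$ or $f$.}
\end{equation}
In this proof an \emph{embedding} is an injection $\psi\colon V(J)\to V$ with $\psi(x)=v$. It suffices to stop Maker from owning $\psi(J)$ for any embedding $\psi$.

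The first task is to bound the number of partial copies on each edge. Fix $d\in\{e,f\}$ and a spanning subgraph $L\subseteq J$ that contains $d$ and has $e_J-j$ edges. For an injection $\psi_0$ of $\{x\}\cup d$ with $\psi_0(x)=v$, let $N(\psi_0)$ count the embeddings $\psi$ extending $\psi_0$ for which Maker owns $\psi(L-d)$. Put $m=\lceil\log n\rceil$. Let $\cW$ contain the edge set of $\psi_1(L-d)\cup\dots\cup\psi_m(L-d)$ for every $\psi_0$ and every sequence $\psi_1,\dots,\psi_m$ of its extensions.

Given $\psi_0,\dots,\psi_{i-1}$, classify $\psi_i$ by the set $A\supseteq\{x\}\cup d$ that it maps to previously used vertices. There are at most $(sm)^{s-2}n^{v_J-|A|}$ choices for $\psi_i$, and each adds at least $e_L-e_{L[A]}$ new edges. By~\eqref{eq:critical},
\[
 n^{v_J-|A|}p^{e_L-e_{L[A]}}=n^{\phi(L)-\phi(L[A])}\le n^{\phi(L)-\phi(J)}=p^{-j}.
\]
Lemma~\ref{lem:beck} therefore lets Breaker maintain
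\[
 \sum_{\psi_0}N(\psi_0)^m\le n^3\big(2^s(sm)^{s-2}p^{-j}\big)^m,
\]
and so $N(\psi_0)=O((\log n)^{s-2}p^{-j})$. He does this for all $d$ and $L$, using $O(1/p)$ edges per round.

Call an embedding $\psi$ \emph{live} if Maker owns $\psi(e)$ or $\psi(f)$ and Breaker owns no edge of $\psi(J)$. Its \emph{deficit} is the number of free edges of $\psi(J)$. When an embedding becomes live, its deficit is at least $1$, because $e\ne f$. By the first task, there is $D=O((\log n)^{s-2}/p)$ such that, for each $j\ge1$, at most $D^j$ embeddings become live with deficit $j$ in any one move.

The second task is to control the deficits. The \emph{$j$-load} of a pair is the number of live embeddings of deficit $j$ in which it is a free edge. For each $2\le j\le e_J$, Breaker claims in every round the $k:=\lceil2e_JD(1+2\log n)\rceil$ free pairs of largest $j$-load.

We show by downward induction on $j\ge1$ that each move of Maker creates at most $2D^j$ live embeddings of deficit $j$. There are none for $j=e_J$. Suppose that the statement holds for some $j\ge2$. The $j$-loads then grow by at most $2jD^j$ in total per round. By Lemma~\ref{lem:box}, every free pair has $j$-load at most $D^{j-1}$ when Maker moves. So her move lowers the deficit of at most $D^{j-1}$ live embeddings from $j$ to $j-1$. At most $D^{j-1}$ others become live with deficit $j-1$, which completes the induction.

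Finally, with $2D$ more edges per round, Breaker claims the last free edge of every live embedding of deficit $1$. No embedding ever reaches deficit $0$. The total bias used is $O(D\log n)=O(n^\beta(\log n)^{s-1})$.
\end{proof}

\subsection{Cycles}
For cycles a direct strategy avoids the logarithms.

\begin{proposition}\label{prop:cycles}
For every $k\ge2$, a bias of $O(n^{1-1/k})$ lets Breaker keep a given vertex $v$ out of all cycles of length at most $2k$ in Maker's graph.
\end{proposition}

\begin{proof}
Let $a=\lceil kn^{1-1/k}\rceil$ and $d=\lceil n/a\rceil$, so that $kd^{k-1}\le a$. After each move of Maker, Breaker claims $a$ free pairs at each end of her edge, or all of them if fewer remain. Her maximum degree is then at most $d$.

Call a vertex \emph{touched} if it is $v$ or lies in an edge of Maker. In each of the first $a$ rounds, Breaker claims all free pairs of touched vertices, which takes $O(a)$ edges. Each of Maker's first $a$ edges thus has a previously untouched end. So the component of $v$ is a tree that grows by adding leaves. The \emph{depth} of a vertex of this tree is its distance from $v$.

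In each of these rounds, Breaker also claims $a$ free pairs at vertices of depth at most $k-2$, giving priority to smaller depths. Once no free pair remains at depths below $i$, the set of vertices of depth $i$ is final and has size at most $d^i$. For $i\le k-2$, the pairs meeting this set are used up within $d^{i+1}$ further rounds. Hence, after round $a$, no free pair meets a vertex of depth at most $k-2$.

Let $S$ be the set of vertices of depth $k-1$. Then $|S|\le a$, and Breaker owns all pairs inside $S$. Each vertex of depth $k$ has one neighbour in $S$ in Maker's graph, and no free pair to $S$. From now on, whenever Maker joins a vertex $w$ to $S$, Breaker claims all free pairs between $w$ and $S$.

A cycle of Maker through $v$ must descend the tree from $v$ in both directions, reaching two distinct vertices of $S$ after $k-1$ steps each. These two vertices are not adjacent, and any common neighbour is a common parent, which is already on the cycle. So the cycle has length at least $2k+1$.
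\end{proof}

\section{The Absorbing Lemma}\label{sec:abs}

An \emph{$s$-graph} is an $s$-uniform hypergraph. We treat a tuple with distinct entries as a set when convenient. The \emph{density} of $D\subseteq V^k$ is $|D|/n^k$. A \emph{test} is a subset of $V^s$. An $s$-graph $H$ \emph{meets} a test if some tuple in the test forms an edge of $H$.

\begin{lemma}[Absorbing Lemma]\label{lem:abs}
For all $s\ge2$ and $\alpha,\theta>0$ there is $\delta>0$ such that the following holds for large $n$ divisible by $s$. Let $|V|=n$, and let $V_0\subseteq V$ have size at least $n/2$. Then there is a family $\cT$ of at most $\exp(n^{1+\alpha})$ tests, each of density at least $\delta$, such that an $s$-graph $H$ on $V$ has a perfect matching whenever
\begin{enumerate}
\item $H$ meets every test in $\cT$, and
\item for every $Q\subseteq V$ with $|Q|\le\theta n$, some matching of $H$ covers $Q$ and avoids $V_0\setminus Q$.
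\end{enumerate}
\end{lemma}

Our absorbers release $(s-1)$-tuples one at a time, and they offer a dense set of choices at each step.

\begin{definition}\label{def:absorber}
A \emph{$\rho$-absorber} in an $s$-graph $R$ on $V$ is a set $U\subseteq V$ together with a family of \emph{legal} sequences. Each legal sequence consists of pairwise disjoint $(s-1)$-tuples of distinct vertices of $U$. The empty sequence is legal, as is every prefix of a legal sequence. We require the following for every legal sequence $\zz$.
\begin{enumerate}
\item If $\zz$ has length less than $\rho n$, then the set $N(\zz)\subseteq V^{s-1}$ of tuples that extend $\zz$ to a legal sequence has density at least $\rho$.
\item If the length of $\zz$ is divisible by $s$, then $R[U\setminus\bigcup\zz]$ has a perfect matching.
\end{enumerate}
\end{definition}

We shall use the following averaging fact.
\begin{itemize}
\item[($*$)] If $D\subseteq V^a\times V^{a'}$ has density at least $\zeta$, then the set of $z\in V^a$ whose fibre $\{z':(z,z')\in D\}$ has density at least $\zeta/2$ itself has density at least $\zeta/2$.
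\end{itemize}
An \emph{answer} to a test is any tuple in it with distinct entries.

\begin{lemma}\label{lem:pigeon}
For all $s\ge2$ and $\sigma>0$ there is $\rho>0$ such that the following holds for large $n$ and every $W\subseteq V$ with $|W|\ge\sigma n$. There is a deterministic procedure that names $O(n)$ tests of density at least $\rho$, one at a time, each depending only on the answers to the earlier ones. Whatever the answers are, it outputs a $\rho$-absorber $U\subseteq W$ in the $s$-graph $R$ formed by the answers.
\end{lemma}

\begin{proof}
Let $K=s(s-1)$ and $\kappa=(\sigma/2)^K/4$. Choose a constant $A$ with $\kappa\sqrt A\ge4^{5K/\sigma}$, and put $\zeta=\kappa/A$. We let $R$ denote the $s$-graph of the answers received so far.

Suppose that $D\subseteq V^K$ has density at least $\kappa$ and consists of tuples with distinct entries. Read a $K$-tuple as $s-1$ consecutive $s$-tuples, and apply ($*$) repeatedly. After $s-1$ tests of density at least $2^{-s}\kappa$, we obtain a member of $D$ that is a union of $s-1$ disjoint edges of $R$. We call this \emph{finding a block in $D$}.

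Call a set $U$ \emph{$0$-flexible} if $R[U]$ has a perfect matching. Call it \emph{$(j+1)$-flexible} if $R[U]$ has a perfect matching and there is $U'\subseteq U$ such that
\begin{itemize}
\item $R[U\setminus U']$ has a perfect matching, and
\item $U'\setminus S$ is $j$-flexible for at least $\zeta n^K$ tuples $S$ of $K$ distinct vertices of $U'$.
\end{itemize}
A $j$-flexible set stays $j$-flexible when $R$ grows, and also when a disjoint block is added to the set.

Give a pair $(U,j)$ weight $A^j$, and write $w(\cdot)$ for the total weight of a set of pairs. Let $m=\lfloor\sigma n/(4K)\rfloor$. For $0\le i\le m$ we construct a set $\cP_i$ of pairs $(U,j)$, where $0\le j\le i$ and $U\subseteq W$ is a $j$-flexible set of size $iK$, such that
\begin{equation}\label{eq:growth}
 w(\cP_i)\ge(\kappa A)^i.
\end{equation}
Start with $\cP_0=\{(\emptyset,0)\}$, and suppose that $\cP=\cP_i$ has been built for some $i<m$.

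If $(U,j)\in\cP$ and $S$ is a tuple of $K$ distinct vertices of $W\setminus U$, call $(U\cup S,j)$ an \emph{$S$-extension}. Each member of $\cP$ admits at least $4\kappa n^K$ such tuples $S$. For a fixed $S$, distinct members of $\cP$ give distinct extensions. A pair is \emph{rich} if it is an $S$-extension for at least $\zeta n^K$ tuples $S$, and \emph{poor} otherwise. If $S$ is a block and $(U^+,j)$ is an $S$-extension, then $U^+$ is $j$-flexible. If this pair is also rich, then $U^+$ is $(j+1)$-flexible.

We maintain a set $\cN$ of poor pairs, initially empty, and repeat the following step while $w(\cN)\le Aw(\cP)$. Let $\cE(S)$ be the set of $S$-extensions outside $\cN$. Then
\[
 n^{-K}\sum_{S\in V^K}w(\cE(S))\ge4\kappa w(\cP)-\zeta w(\cN)\ge3\kappa w(\cP).
\]
Since $w(\cE(S))\le w(\cP)$, the tuples $S$ with $w(\cE(S))\ge2\kappa w(\cP)$ have density at least $\kappa$. Find a block $S$ among them. If the rich members $(U^+,j)$ of $\cE(S)$ have weight at least $\kappa w(\cP)$, let $\cP_{i+1}$ consist of the corresponding pairs $(U^+,j+1)$ and stop. Otherwise add the poor members of $\cE(S)$ to $\cN$, which raises $w(\cN)$ by at least $\kappa w(\cP)$.

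If the first case does not occur, then $w(\cN)>Aw(\cP)$ after at most $A/\kappa+1$ steps, and we put $\cP_{i+1}=\cN$. In either case~\eqref{eq:growth} holds for $i+1$, and we have used $O(1)$ tests.

By the choice of $A$ we have $w(\cP_m)\ge4^nA^{m/2}$, whereas $|\cP_m|\le(m+1)2^n<4^n$. Hence some $U\subseteq W$ is $j$-flexible with $j>m/2$.

It remains to define the legal sequences of a $j$-flexible set $U$, which we do by induction on $j$. For $j=0$ only the empty sequence is legal. For $j\ge1$, take $U'$ as in the definition, and let $D$ be the set of tuples $S$ given there. This time we read a $K$-tuple as $s$ consecutive $(s-1)$-tuples. For $r\le s$, declare $(z_1,\dots,z_r)$ legal if, for each $i\le r$, the fibre of $D$ over $(z_1,\dots,z_i)$ has density at least $2^{-i}\zeta$. A legal sequence of length $s$ forms a tuple $S\in D$. It may be followed by any legal sequence of the $(j-1)$-flexible set $U'\setminus S$.

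By ($*$), the set $N(\zz)$ has density at least $2^{-s}\zeta$ for every legal $\zz$ of length less than $sj$. Definition~\ref{def:absorber}(ii) follows by induction on $j$. So we have a $\rho$-absorber for a small enough $\rho$.
\end{proof}

A given vertex need not form an edge with any tuple in $N(\zz)$. To handle this we use several absorbers in turn, each leaving fewer vertices for the next.

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
Fix an integer $h>1/\alpha$. For $0\le i\le h$ put
\[
 t_i=\lceil n^{1-i/h}\rceil\qquad\text{and}\qquad a_i=\lceil\theta n/(ht_i)\rceil .
\]
Split $V_0$ into $h$ sets of size at least $n/(3h)$, and let $\rho$ be given by Lemma~\ref{lem:pigeon} for $\sigma=1/(3h)$. A \emph{run} consists of carrying out the procedure of that lemma in each of the $h$ sets, with arbitrary answers. There are $n^{O(n)}$ runs. Each one outputs disjoint $\rho$-absorbers $U_1,\dots,U_h$, whose extension sets we denote by $N_i(\zz)$. Call a legal sequence of $U_i$ \emph{short} if its length is less than $\min\{\rho n,t_{i-1}+s\}$.

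The family $\cT$ consists of the following tests:
\begin{enumerate}[label={\upshape(T\arabic*)}]
\item all tests named in some run;
\item all sets $Y^s$ with $Y\subseteq V$ and $|Y|\ge\rho n$;
\item for each run and each $1\le i\le h$, all sets $\bigcup_{l=1}^{a_i}\big(Y_l\times N_i(\zz_l)\big)$, where the $Y_l$ are disjoint $t_i$-subsets of $V$ and the $\zz_l$ are short legal sequences of $U_i$.
\end{enumerate}
These tests have density at least $\delta:=\min\{\rho^s,\theta\rho/h\}$. Given the run and $i$, a test in (T3) is described by $O(a_it_{i-1})=O(n^{1+1/h})$ vertices and lengths. Hence $|\cT|\le\exp(n^{1+\alpha})$.

Now let $H$ satisfy (i) and (ii). By (T1) there is a run in which all answers are edges of $H$. Let $U_1,\dots,U_h$ be its absorbers, and let $U$ be their union. Call a $t_i$-set $Y\subseteq V\setminus U$ \emph{$i$-stuck} if $H$ fails to meet $Y\times N_i(\zz)$ for some short legal sequence $\zz$ of $U_i$. Let $Q_i$ be the union of a maximal family of disjoint $i$-stuck sets. By (T3) this family has fewer than $a_i$ members, so $|Q_i|\le\theta n/h$.

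Apply (ii) to $Q=Q_1\cup\dots\cup Q_h$. The resulting matching avoids $U$, since $U\subseteq V_0\setminus Q$. Extend it to a maximal matching of $H-U$, and let $Z_0$ be the set of uncovered vertices of $V\setminus U$. By (T2) we have $|Z_0|<\rho n$. Also $s$ divides $|Z_0|$, and $Z_0$ contains no $i$-stuck set for any $i$.

For $i=1,\dots,h$, suppose that the uncovered set $Z_{i-1}\subseteq Z_0$ has size divisible by $s$ and at most $t_{i-1}+s-2$. Start with the empty sequence $\zz$ of $U_i$. As long as $Z_{i-1}$ has at least $t_i$ uncovered vertices, one of them forms an edge of $H$ with some $z\in N_i(\zz)$. This is because $\zz$ has length less than $|Z_{i-1}|$, and so is short. Add this edge to the matching and append $z$ to $\zz$.

When fewer than $t_i$ uncovered vertices remain, undo at most $s-1$ of the last steps, so that the length of $\zz$ is divisible by $s$. Cover $U_i\setminus\bigcup\zz$ using Definition~\ref{def:absorber}(ii). The set $Z_i$ of uncovered vertices of $Z_{i-1}$ has size divisible by $s$ and at most $t_i+s-2$. Since $t_h=1$, the set $Z_h$ is empty, and we have a perfect matching.
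\end{proof}

We now check the hypotheses of the Absorbing Lemma for large subgraphs of $\Gamma$. Recall $V_0$ and $\mu$ from Section~\ref{sec:prelim}.

\begin{lemma}\label{lem:robust}
There is $\xi>0$ such that a.a.s.\ the following holds. If $M\subseteq\Gamma$ omits at most $\xi pn^2$ edges of $\Gamma$ and contains at least $\mu/2$ $v$-copies of $F$ for every $v\in V$, then $M$ has an $F$-factor.
\end{lemma}

\begin{proof}
Let $H$ be the $s$-graph whose edges are the vertex sets of the copies of $F$ in $M$. Put $\eta=1/(32s)$ and $L=1+s/\eta$, and let $\theta>0$ be small in terms of $s$. Take $\delta$ and $\cT$ from Lemma~\ref{lem:abs} with $\alpha=\gamma/2$. We may assume that (i)--(iii) of Lemma~\ref{lem:counts} hold.

For hypothesis (i) we use a standard deletion argument (compare~\cite{BL}). Fix $T\in\cT$, and view its tuples with distinct entries as embeddings of $F$. By Lemma~\ref{lem:janson} and~\eqref{eq:overlap}, the graph $G(n,p/2)$ contains none of them with probability at most $\exp(-c'pn^2)$, where $c'=c'(F,\delta)>0$. We can obtain $G(n,p/2)$ by deleting each edge of $\Gamma$ with probability $1/2$. So the probability that all these embeddings can be destroyed by deleting at most $\xi pn^2$ edges of $\Gamma$ is at most
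\[
 2^{\xi pn^2}\exp(-c'pn^2)\le\exp(-c'pn^2/2)
\]
for $\xi=c'/2$. As $pn^2\ge n^{1+\gamma}$, a union bound over $\cT$ gives (i).

For hypothesis (ii) we first prove an expansion property. Fix $Q,X\subseteq V$ with $1\le|Q|\le\theta n$ and $|X|\le L|Q|$. Count the $v$-copies of $F$ in $\Gamma$, over all $v\in Q$, that have no non-root vertex in $X$. Since $\theta$ is small, the mean is at least $0.95\mu|Q|$. By~\eqref{eq:overlap} we have $\bar\Delta=O(|Q|\mu^2/(np))$. So the count is at least $0.9\mu|Q|$, except with probability $\exp(-\Omega(|Q|np))$. For each value of $|Q|$ there are $n^{O(|Q|)}$ pairs $(Q,X)$, so a.a.s.\ the bound holds for all pairs. With Lemma~\ref{lem:counts}(i), we obtain the following for all such $Q$ and $X$.
\begin{itemize}
\item[($\dagger$)] For some $v\in Q$, at most a quarter of the $v$-copies of $F$ in $M$ have a non-root vertex in $X$.
\end{itemize}

Let $\nu_v(w)$ be the proportion of the $v$-copies of $F$ in $M$ that use $w$ as a non-root vertex. Then $\sum_w\nu_v(w)=s-1$, and $\nu_v(w)=O(n^{-\gamma/2})$ by Lemma~\ref{lem:counts}(iii). For $Q'\subseteq V$ put
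\[
 X(Q'):=Q'\cup\Big\{w:\sum_{v\in Q'}\nu_v(w)>\eta\Big\},
\]
so that $|X(Q')|\le L|Q'|$. Given $Q$ with $|Q|\le\theta n$, use ($\dagger$) to order it as $v_1,\dots,v_q$, choosing the last vertex first. We can do this so that, for each $i$, at most a quarter of the $v_i$-copies in $M$ have a non-root vertex in $X_i:=X(\{v_1,\dots,v_i\})$.

Process $v_1,\dots,v_q$ in order, skipping vertices that are already covered. If at least half of the $v_i$-copies in $M$ avoid all covered vertices, choose one of those uniformly at random. Otherwise abort.

Fix $i$. Let $Z$ be the total $\nu_{v_i}$-weight of the vertices outside $X_i$ that are covered before step $i$. None of these vertices is used as a root. Step $j<i$ covers a given $w\notin X_i$ with conditional probability at most $2\nu_{v_j}(w)$. So the conditional means of the increments of $Z$ sum to at most $2\eta s=1/16$. Each increment is at most some $a=O(n^{-\gamma/2})$. Since $2^t\le1+t$ for $t\in[0,1]$, it follows that $\EE2^{Z/a}\le\exp(1/(16a))$, and hence $\PP[Z\ge1/4]=o(1/n)$.

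If $Z<1/4$, the process does not abort at step $i$. Thus with positive probability it never aborts, and it covers $Q$ by disjoint copies of $F$. Their roots lie in $Q$ and their other vertices lie outside $V_0$. This proves (ii), and Lemma~\ref{lem:abs} gives the $F$-factor.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to show that Maker can obtain a graph $M$ as in Lemma~\ref{lem:robust}.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $b\le\eps/p$, where $\eps>0$ is a small constant. The game is finite and has perfect information. So it suffices to fix a deterministic strategy of Breaker and give a random strategy of Maker that beats it with positive probability.

\emph{The strategy.} Maker exposes $\Gamma$ one pair at a time. A pair is \emph{open} if it has been neither exposed nor claimed by Breaker. It is \emph{stolen} if Breaker claims it while it is open. For an unexposed pair $g$ and $v\in V^*$, let $\omega_v(g)$ be the conditional expectation of $y_v(g)$ given the exposures so far. Thus $\omega_v(g)\le pn^{-\gamma}$.

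Let $S_v$ be the sum of $\omega_v(g)$ over Maker's edges, each term evaluated just before $g$ is exposed. Let $B_v$ be the sum of $\omega_v(g)$ over the stolen pairs, each term evaluated when $g$ is stolen. Put $\lambda=(\log n)^2$. At the start of each round Maker computes
\[
 \pi_v:=\exp\big(\lambda(B_v-8bS_v)\big)\qquad(v\in V^*),
\]
and keeps these values fixed during the round. She repeatedly exposes an open pair $g$ that maximises the current value of $\sum_v\pi_v\omega_v(g)$, until she finds an edge of $\Gamma$. She claims that edge.

When no open pair remains, we expose the stolen pairs and ignore the rest of the game. Maker's graph $M$ then consists of all edges of $\Gamma$ that were not stolen.

\emph{The effect of one move.} Suppose that Maker exposes $g$ and finds an edge. Write $\omega_v$ and $\omega_v^+$ for the values just before and just after this exposure. We claim that every other open pair $g'$ satisfies
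\begin{equation}\label{eq:jump}
 \omega_v^+(g')\le\omega_v(g')+\omega_v(g).
\end{equation}
This is clear if $v=*$ or if $g'$ has no type, so let $g'$ have type $e$. The increase of $\omega_v(g')$ is at most $pn^{-\phi_e}$ times the conditional probability that $g'$ is $v$-useful in $\Gamma+g$ but not in $\Gamma-g$. On this event, $g$ is an edge of a $v$-copy of $J_e-e$ in $\Gamma+g$. So the type $f$ of $g$ is an edge of $J_e-e$. By Lemma~\ref{lem:structure}(i), the copy contains a $v$-copy of $J_f$, and hence $g$ is $v$-useful. The same lemma gives $n^{-\phi_e}\le n^{-\phi_f}$, and~\eqref{eq:jump} follows.

By~\eqref{eq:jump} and the choice of $g$, the increments $\Delta B_v$ and $\Delta S_v$ over one round satisfy
\[
 \sum_v\pi_v\Delta B_v\le2b\sum_v\pi_v\Delta S_v.
\]
Both $\lambda\Delta B_v$ and $8\lambda b\Delta S_v$ are $o(1)$. Since $\exp(t-t')\le1+2t-t'/2$ for $t,t'\in[0,1]$, the sum $\sum_v\pi_v$ does not increase from one round to the next. It starts at $n+1$, so at the end
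\begin{equation}\label{eq:scores}
 B_v\le8bS_v+o(1)\qquad\text{for all }v\in V^*.
\end{equation}

\emph{From conditional expectations to actual values.} Let $\cF_i$ be generated by the first $i$ exposures, and let $I_i$ indicate that the $i$th exposed pair is an edge. Each $y_v(g)$ is an increasing function of $\Gamma$. Therefore
\[
 \EE[y_v(g)\mid\cF_i]-\EE[y_v(g)\mid\cF_{i-1}]=c_{i,g}(I_i-p),
\]
where $c_{i,g}\ge0$ is $\cF_{i-1}$-measurable. The Doob martingale of $Y_v$ has differences $d_i=\sum_gc_{i,g}(I_i-p)$.

Let $A$ be either the set of pairs that Maker exposes during play or the set of stolen pairs. For $g\in A$, let $\tau(g)$ be the number of exposures made when $g$ joins $A$. In the first case this includes the exposure of $g$. The set $A_i:=\{g\in A:\tau(g)<i\}$ is $\cF_{i-1}$-measurable, and
\begin{equation}\label{eq:transform}
 \sum_{g\in A}\big(y_v(g)-\EE[y_v(g)\mid\cF_{\tau(g)}]\big)=\sum_ia_id_i,
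 \qquad\text{where}\quad a_i:=\frac{\sum_{g\in A_i}c_{i,g}}{\sum_gc_{i,g}}\in[0,1]
\end{equation}
and $0/0:=0$. By Lemmas~\ref{lem:burk} and~\ref{lem:counts}, this sum has $q$-norm $O(n^{-\gamma/3})$ for every fixed $q>1$. Take $q$ large and apply Markov's inequality and a union bound. We find that a.a.s., for all $v\in V^*$ and both choices of $A$, the sum~\eqref{eq:transform} is $o(1)$ and $Y_v\le e_F+o(1)$.

For the first choice of $A$, the conditional expectations in~\eqref{eq:transform} add up to $S_v/p$. Hence $S_v\le p(e_F+o(1))$. For the second choice they add up to $B_v$. With~\eqref{eq:scores} we conclude that a.a.s.
\begin{equation}\label{eq:lost}
 \sum_{g\in\Gamma\setminus M}y_v(g)\le9e_F\eps\qquad\text{for all }v\in V^*.
\end{equation}

\emph{Conclusion.} For $v=*$, inequality~\eqref{eq:lost} says that $M$ omits at most $9e_F\eps pn^2$ edges of $\Gamma$. For $v\in V$ and $e\in E(F)$, it shows that $M$ omits at most $9e_F\eps n^{\phi_e}$ of the $v$-useful edges of type $e$. Every edge of a $v$-copy of $F$ in $\Gamma$ is $v$-useful. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:counts}(ii), the number of $v$-copies $\psi$ of $F$ in $\Gamma$ with $\psi(e)\notin M$ is at most
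\[
 \big(9e_F\eps n^{\phi_e}\cdot O(\mu^2n^{-\phi_e})\big)^{1/2}=O(\sqrt\eps\,\mu).
\]
Sum over $e$ and use Lemma~\ref{lem:counts}(i). If $\eps$ is small enough, then $M$ contains at least $\mu/2$ $v$-copies of $F$ for every $v$, and $9e_F\eps\le\xi$. By Lemma~\ref{lem:robust}, a.a.s.\ $M$ has an $F$-factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
The lower bound follows from Theorem~\ref{main}(i) and Proposition~\ref{prop:values}. The upper bound is Proposition~\ref{prop:cycles} with $k=\lceil\ell/2\rceil$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

The two bounds in Theorem~\ref{main} differ by a polylogarithmic factor. The lower bound has the right order for cycles, for cliques and for all $F$ with $\beta_F=1/m_2(F)$. We have not determined the order of $b_F(n)$ in general, and we do not know whether some $F$ has $b_F(n)/n^{\beta_F}\to\infty$.

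Our absorbers rely on the target graph splitting into small identical pieces. It remains to decide whether a bias of $cn^{2/(\Delta+3)}$ lets Maker build every spanning graph of maximum degree $\Delta$, as it does for factors.

\end{document}
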